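\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem*{remark}{Remark}
\newtheorem*{example}{Example}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\DD}{{\mathbb D}}
\newcommand{\TT}{{\mathbb T}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wt}{\widetilde}

\title{Real K-theory of dual invertible polynomials\\ and mirror symmetry of orientifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mirror symmetry is expected to exchange antiholomorphic involutions with holomorphic ones and to identify the corresponding groups of Atiyah's Real K-theory $KR$. We prove this for all Berglund--H\"ubsch--Henningson dual pairs $(f,G)$ and $(\wt f,\wt G)$, for the involutions given by complex conjugation and permutations of the variables. The signs of the coefficients of $f$ become a twisting on the dual side. In particular, the $KR$-theory of a real form of $(f,G)$ is a twisted $KO$-theory of $(\wt f,\wt G)$. Under a parity condition on the twisting, we deduce the same statement for the associated Calabi--Yau orbifolds in every dimension.
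\end{abstract}

\section*{Introduction}

An orientifold is a string background with an involution which reverses the orientation of the world sheet. Its charges lie in the Real K-theory $KR$ of M.~Atiyah \cite{At1}, possibly twisted \cite{Witten,Hori}. On a Calabi--Yau manifold the involution can be antiholomorphic or holomorphic, and mirror symmetry is expected to exchange the two kinds \cite{AAHV,BrH}. Thus the $KR$-groups of a real Calabi--Yau manifold should coincide, up to a shift and a twist, with those of its mirror with a holomorphic involution. For the trivial involution the latter are $KO$-groups. Orientifolds of Landau--Ginzburg orbifolds of Fermat type were studied by physical methods in \cite{BHHW}.

The prediction is known for tori \cite{Hori}. C.~Doran, S.~M\'endez-Diez and J.~Rosenberg \cite{DMR} established it for elliptic curves, including the twistings. We know of no proof for a class of mirror pairs of arbitrary dimension other than tori and torus bundles. The analogous question for complex K-theory is discussed in \cite{Treumann}.

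Here we consider the dual pairs $(f,G)$ and $(\wt f,\wt G)$ of P.~Berglund, T.~H\"ubsch and M.~Henningson \cite{BH1,BH2}. Their cohomology groups with complex coefficients were compared in \cite{Krawitz} and, for the Calabi--Yau hypersurfaces, in \cite{CR}. W.~Ebeling and S.~M.~Gusein-Zade \cite{EG1,EG2} compared their Euler characteristics and zeta functions by matching coordinate tori whose isotropy groups are dual.

We construct a Real line bundle which glues Fourier transforms between pieces of this kind. It gives an isomorphism of $KR$-groups for every invertible polynomial, every diagonal symmetry group and every choice of signs of the coefficients (Theorem~\ref{main}). The isomorphism is integral, and it determines the shift modulo $8$ and the twisting. Theorem~\ref{CY} is the corresponding result for Calabi--Yau hypersurfaces. It covers half of the twistings, and an example shows that this restriction cannot simply be dropped.

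\section{Real forms of invertible polynomials}\label{forms}

Let $I_0=\{1,\ldots,n\}$ and $e(t)=\exp(2\pi\sqrt{-1}\,t)$. We apply $e$, $\exp$ and $\log$ to vectors coordinatewise. For $I\subset I_0$, let $\RR^I\subset\RR^n$ and $\ZZ^I\subset\ZZ^n$ be the coordinate subgroups.

Let $E=(E_{ij})$ be an $n\times n$ matrix of non-negative integers with $\det E\ne0$. Put
$$
m_i(x)=\prod_jx_j^{E_{ij}},\qquad \wt m_j(y)=\prod_iy_i^{E_{ij}}.
$$
The polynomial $f=\sum m_i$ is called {\em invertible}, and $\wt f=\sum\wt m_j$ is its {\em transpose}. Their critical points need not be isolated. For $\alpha,\beta\in\RR^n$, put $(\alpha,\beta)=\sum\alpha_iE_{ij}\beta_j$. Orthogonal complements are taken with respect to this pairing.

A group $G$ of diagonal symmetries of $f$ has the form $e(L)$ for a lattice $L$ with $\ZZ^n\subset L\subset E^{-1}\ZZ^n$. The {\em dual group} \cite{BH2,Krawitz} is
$$
\wt G=e(\wt L),\qquad \wt L=\{\alpha:(\alpha,L)\subset\ZZ\}.
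$$
It preserves $\wt f$.

\begin{definition}
A {\em real form} of $(f,G)$ consists of signs $\eps\in\{\pm1\}^n$ and of permutations $p$, $\wt p$ of $I_0$ such that
$$
p^2=\wt p^{\,2}={\rm id},\qquad E_{\wt p(i)p(j)}=E_{ij},\qquad pL=L,\qquad \wt p\,\eps=\eps .
$$
We put $f_\eps=\sum\eps_im_i$, $\sigma(x)=p\,\overline x$ and $\tau(y)=\wt p\,y$. We denote by $\ell$ the number of fixed points of $\wt p$.
\end{definition}

The basic case is $p=\wt p={\rm id}$. Then $\eps$ is arbitrary, $\sigma$ is complex conjugation, $\tau$ is trivial and $\ell=n$. In general, the antiholomorphic involution $\sigma$ normalizes $G$ and the holomorphic involution $\tau$ normalizes $\wt G$. They preserve the Milnor fibres
$$
V_\eps=\{f_\eps=-1\}\qquad\mbox{and}\qquad \wt V=\{\wt f=-1\}
$$
respectively.

Let $\DD$ be the closed unit disc. Let $U=\bigcup U_i$ and $W=\bigcup W_i$, where
$$
U_i=\{x\in\CC^n:\eps_im_i(x)\notin\RR_{\ge0}\},\qquad W_i=\{x\in\DD^n:\eps_im_i(x)=-1\}.
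$$
For $I\subset I_0$, let
$$
J(I)=\{j:E_{ij}=0\mbox{ for all }i\in I\}.
$$
The following lemma is a variant of the classical description of a Brieskorn--Pham Milnor fibre as a join.

\begin{lemma}\label{model}
The inclusions $V_\eps\subset U\supset W$ induce isomorphisms in every $G$-equivariant cohomology theory.
\end{lemma}

\begin{proof}
For $z\in\CC^n$, multiplication of $x$ by $\exp(E^{-1}z)$ commutes with $G$ and multiplies $m_i$ by $\exp z_i$. Let $U_i'=\{{\rm Re}\,\eps_im_i<0\}$ and $U'=\bigcup U'_i$.

Fix $I\ne\emptyset$. On $\bigcap_{i\in I}U_i$, let $z_i$ be the principal value of $\log(-\eps_im_i(x))$ for $i\in I$, and let $z_i=0$ otherwise. The homotopy $\exp(-tE^{-1}z)x$, $0\le t\le1$, retracts both $\bigcap_{i\in I}U_i$ and $\bigcap_{i\in I}U'_i$ to $\{\eps_im_i=-1,\ i\in I\}$. This set retracts to $\bigcap_{i\in I}W_i$: one divides $x_j$ by $|x_j|^t$ for $j\notin J(I)$ and by $\max(1,|x_j|)^t$ for $j\in J(I)$. By Mayer--Vietoris, the inclusions $W\subset U'\subset U$ induce isomorphisms.

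Let $U''=\{{\rm Re}\,f_\eps<0\}\subset U'$. Multiplying all monomials by a common factor retracts $U''$ to $V_\eps$. On $U'$, put $u_i={\rm Re}\,\eps_im_i$, $v_i=\max(-u_i,0)$ and
$$
\lambda_i=1+t\,v_i\,\frac{1+\sum_k|u_k|}{\sum_kv_k^2}\,.
$$
The homotopy $\exp(E^{-1}\log\lambda)x$ preserves $U'$ and decreases ${\rm Re}\,f_\eps$ by $t(1+\sum|u_k|)$. Hence it preserves $U''$ and, for $t=1$, maps $U'$ into $U''$. Thus $U''\subset U'$ is an equivariant homotopy equivalence.
\end{proof}

Applied to $\wt f$, the lemma allows us to replace $\wt V$ by the complement of
$$
\Theta=\{y\in\CC^n:\wt m_j(y)\in\RR_{\ge0}\mbox{ for all }j\}.
$$

\section{Equivariant Real K-theory}\label{KR}

Let $H$ be a compact Lie group with an involution, and let $H\rtimes\ZZ/2$ act on a space. The theory $KR_H^*$ is built from equivariant complex vector bundles on which $H$ acts linearly and the generator of $\ZZ/2$ acts antilinearly \cite{At1,AS}. Such bundles are called {\em Real}. If both involutions are trivial, this theory is $KO_H^*$. Its groups are the homotopy groups of $KO$-module spectra. We use the following standard facts.

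\begin{enumerate}
\item[(K1)] Smashing with the cone of the Hopf map $\eta$ turns $KR_H$ into complex K-theory $K_H$ with the involutions forgotten. This is the exact sequence of \cite[\S3]{At1}, a formal consequence of $(1,1)$-periodicity. Since $\eta^3=0$ in $KO$, {\em a map of $KO$-modules is an equivalence if its complexification is one.}
\item[(K2)] A Real representation has a Thom class of degree $0$. A real representation of dimension $k$ with a lift to ${\rm Spin}(k)$ has a Thom class of degree $k$, on which $-1\in{\rm Spin}(k)$ acts by $-1$. Multiplication by either class is an isomorphism \cite{At2}.
\item[(K3)] For finite $H$ there is an associated homology theory $KR^H_*$, with slant products and Alexander duality \cite[Chapter III]{LMS}. Statement (K1) holds for it as well.
\end{enumerate}

For a locally compact space, a subscript $c$ denotes cohomology with compact support, and homology means the reduced homology of the one-point compactification. All our spaces are semialgebraic.

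Let
$$
\Gamma=\{\gamma\in(S^1)^n:\gamma^2\in\wt G\}.
$$
This group carries the involution $\wt p$, and $\gamma$ acts on $\CC^n$ as $\gamma^2$. The subgroup $C=\{\pm1\}^n$ acts trivially. Therefore each $\wt p$-invariant character of $C$ defines a direct summand of $\Gamma$-equivariant K-theory.

\begin{definition}
The {\em twisted theory} $KR^*_{\wt G,\eps}$ is the summand of $KR^*_\Gamma$ on which $C$ acts by the character
$$
\chi_\eps(c)=\prod_{i:\,\eps_i=-1}c_i.
$$
The homology theory $KR_*^{\wt G,\eps}$ and the complex theories $K^*_{\wt G,\eps}$, $K_*^{\wt G,\eps}$ are defined in the same way.
\end{definition}

This is the twisting by the second Stiefel--Whitney class of the sum of the coordinate lines with $\eps_i=-1$. For $\eps=(1,\ldots,1)$ it is trivial.

\begin{lemma}\label{Alexander}
One has $KR_k^{\wt G,-\eps}(\Theta)\cong KR^{2\ell-k}_{\wt G,\eps}(\CC^n,\wt V)$.
\end{lemma}

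\begin{proof}
By Alexander duality and Lemma~\ref{model}, together with (K1), it suffices to find a Thom class of the representation $\CC^n$ of $\Gamma\rtimes\ZZ/2$ which has degree $2\ell$ and on which $C$ acts by $\prod c_i=\chi_\eps\chi_{-\eps}$.

If $\wt p(i)=i$, the $i$th coordinate line has the spin lift $\gamma\mapsto\gamma_i$. It contributes the degree $2$ and the character $c_i$. If $\wt p$ exchanges $i$ and $i'$, the corresponding plane is a Real representation in the coordinates $(y_i,\overline y_{i'})$. We multiply its Thom class by the Real character $\gamma_i\gamma_{i'}^{-1}$. It then contributes the degree $0$ and the character $c_ic_{i'}$.
\end{proof}

For the pair $(f_\eps,G)$ we use the locally compact space
$$
\cX=\{(r,x)\in[0,\infty)^n\times\DD^n:\ x\in W_i\mbox{ whenever }r_i>0\}
$$
with the involution $(r,x)\mapsto(\wt p\,r,\sigma x)$.

\begin{lemma}\label{cone}
One has $KR^q_{G,c}(\cX)\cong KR^q_G(\CC^n,V_\eps)$.
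\end{lemma}

\begin{proof}
The part of $\cX$ over $\DD^n\setminus W$ is open and is identified with $\DD^n\setminus W$. By Lemma~\ref{model} and (K1), its cohomology with compact support is the right hand side. Stratify $W$ by the set $I=\{i:x\in W_i\}\ne\emptyset$. Over a stratum, $\cX$ is the product of this stratum with $[0,\infty)^I$, and so its $K^*_{G,c}$ vanishes. The statement follows from (K1).
\end{proof}

\section{The Poincar\'e bundle}\label{Poincare}

Consider the open subset
$$
N=\{(r,x,y)\in\cX\times\Theta:\ r_i+|y_i|>0\mbox{ for all }i\}.
$$
Where all $x_j$ and $y_i$ are non-zero, the matrix $E$ defines a Poincar\'e line bundle, as in T-duality for tori \cite{Hori} or in Deligne's construction of the tame symbol \cite{Deligne}. We show that such a bundle can be defined on the whole of $N$.

Let $\delta\in\{0,\frac12\}^n$ be given by $e(\delta_i)=-\eps_i$. A {\em frame} at a point $(r,x,y)\in N$ is a pair $(\alpha,\beta)\in\RR^n\times\RR^n$ with $y_i=|y_i|e(\alpha_i)$ and $x_j=|x_j|e(\beta_j)$. Let $A=\{i:y_i=0\}$ and $B=\{j:x_j=0\}$. The frames form a torsor under $(\ZZ^n+\RR^A)\times(\ZZ^n+\RR^B)$. For $i\in A$ and $j\in B$ one has
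\begin{equation}\label{facts}
(E\beta)_i\in\delta_i+\ZZ,\qquad E_{ij}=0,\qquad (E^T\alpha)_j\in\ZZ.
\end{equation}
Indeed, $y_i=0$ implies $r_i>0$ and so $m_i(x)=-\eps_i$. This gives the first two statements. By the second one, $\wt m_j(y)\ne0$. Since $y\in\Theta$, this number is positive, which gives the third.

\begin{definition}
The fibre of the {\em Poincar\'e bundle} $\cP$ at $(r,x,y)$ is the space of complex functions $\phi$ on the set of frames such that
\begin{align*}
\phi(\alpha+a,\beta)&=e(a\cdot\delta)\,\phi(\alpha,\beta)&&\mbox{for }a\in\ZZ^n,\\
\phi(\alpha+a,\beta)&=e((a,\beta))\,\phi(\alpha,\beta)&&\mbox{for }a\in\RR^A,\\
\phi(\alpha,\beta+b)&=e((\alpha,b))\,\phi(\alpha,\beta)&&\mbox{for }b\in\ZZ^n,\\
\phi(\alpha,\beta+b)&=\phi(\alpha,\beta)&&\mbox{for }b\in\RR^B.
\end{align*}
Here $a\cdot\delta=\sum a_i\delta_i$.
\end{definition}

By (\ref{facts}), the first two rules agree on $\ZZ^A$ and the last two agree on $\ZZ^B$. The shifts of $\alpha$ commute with those of $\beta$. For the first and third rules this holds since $(\ZZ^n,\ZZ^n)\subset\ZZ$, for the second and fourth since $(\RR^A,\RR^B)=0$, and in the other two cases it is an identity. Thus the fibre is a line.

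The relations (\ref{facts}) remain true, with the same $A$ and $B$, in a neighbourhood of the point. There we choose continuous branches of $\alpha_i$ for $i\notin A$ and of $\beta_j$ for $j\notin B$. The number
\begin{equation}\label{chart}
\phi(\alpha,\beta)\,e\Bigl(-\sum_{i\in A}\alpha_i(E\beta)_i\Bigr)
\end{equation}
does not depend on the remaining coordinates of the frame, and so it trivializes $\cP$. Changing the branches multiplies (\ref{chart}) by $\pm e(\sum_{i\notin A}\alpha_i(Eb)_i)$ with $b\in\ZZ^n$. Passing to the chart at a nearby point with the set $A'\subset A$ multiplies it by $e(\sum_{i\in A\setminus A'}\alpha_i(E\beta)_i)$. These factors are continuous. Hence $\cP$ is a line bundle on $N$.

Identify $G$ with $L/\ZZ^n$, and identify $\Gamma$ with $\wt L/2\ZZ^n$ by $a\mapsto e(a/2)$. For $b\in L$ and $a\in\wt L$, put
\begin{equation}\label{action}
(b\phi)(\alpha,\beta+b)=e((\alpha,b))\,\phi(\alpha,\beta),\qquad
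(a\phi)(\alpha+a,\beta)=\phi(\alpha,\beta).
\end{equation}
Since $(\wt L,L)\subset\ZZ$, these maps preserve the four rules and commute. The lattice $\ZZ^n\subset L$ acts trivially, and $a\in\ZZ^n\subset\wt L$ acts by $e(a\cdot\delta)=\pm1$. Thus $G\times\Gamma$ acts on $\cP$, and $C$ acts by $\chi_{-\eps}$. Finally, the formula
$$
\phi^*(\wt p\,\alpha,-p\beta)=\overline{\phi(\alpha,\beta)}
$$
preserves the four rules, because the numbers $e(a\cdot\delta)$ are real. It defines an antilinear involution compatible with (\ref{action}). Therefore $\cP$ {\em is a Real $(G\times\Gamma)$-equivariant line bundle.}

In the rest of this section we forget the involutions. Fix $I\subset I_0$ and let $J=J(I)$. Put
$$
\cX_I=\{(r,x)\in\cX:r_i>0\Leftrightarrow i\in I\},\qquad
\Theta_I=\{y\in\Theta:y_i=0\Leftrightarrow i\in I\}.
$$
Then $\cX_I\times\Theta_I\subset N$, and
\begin{equation}\label{strata}
\cX_I=(0,\infty)^I\times Y\times\DD^J,\qquad \Theta_I=(0,\infty)^{I_0\setminus I}\times\wt Y,
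\end{equation}
where
\begin{align*}
Y&=\{\beta:(E\beta)_i\in\delta_i+\ZZ\mbox{ for }i\in I\}/(\ZZ^n+\RR^J),\\
\wt Y&=\{\alpha:(E^T\alpha)_j\in\ZZ\mbox{ for }j\in J\}/(\ZZ^n+\RR^I).
\end{align*}
We restrict $\cP$ to $Y\times\wt Y$, taking the centre of $\DD^J$ and any points of the half-lines. There $A=I$ and $B=J$.

\begin{lemma}\label{Fourier}
The slant product with $\cP$, followed by taking $\Gamma$-invariants, is an isomorphism $K^{\wt G,-\eps}_*(\wt Y)\to K_G^{-*}(Y)$.
\end{lemma}

\begin{proof}
All points of $Y$ have the isotropy group $G^J=(L\cap\RR^J)/\ZZ^J$. All points of $\wt Y$ have the isotropy group $\Gamma^I=((\wt L\cap\RR^I)+\ZZ^n)/2\ZZ^n$. The components of $Y/G$ and of $\wt Y/\Gamma$ are translates of the tori
$$
Q=\frac{(\RR^I)^\perp}{\RR^J+L\cap(\RR^I)^\perp}\qquad\mbox{and}\qquad
\wt Q=\frac{(\RR^J)^\perp}{\RR^I+\wt L\cap(\RR^J)^\perp}
$$
respectively. Extend each character of $G^J$ to $G$ and each character of $\Gamma^I$ to $\Gamma$. Then $K_G^*(Y)$ is a sum of copies of $K^*(Q)$ indexed by pairs $(s,\chi)$, where $s$ is a component of $Y/G$ and $\chi$ is a character of $G^J$. Likewise $K_*^{\wt G,-\eps}(\wt Y)$ is a sum of copies of $K_*(\wt Q)$ indexed by pairs $(\wt s,\wt\chi)$, where $\wt s$ is a component of $\wt Y/\Gamma$ and $\wt\chi$ is a character of $\Gamma^I$ equal to $\chi_{-\eps}$ on $C$.

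By (\ref{action}), an element $b\in L\cap\RR^J$ acts on the fibre of $\cP$ by $e((\alpha,b))$. The annihilator of $L\cap\RR^J$ is $\wt L+(\RR^J)^\perp$. Hence this character depends only on $\wt s$, and we get a bijection between the components $\wt s$ and the characters $\chi$. Similarly, $a\in\wt L\cap\RR^I$ acts by $e(-(a,\beta))$, and the annihilator of $\wt L\cap\RR^I$ is $L+(\RR^I)^\perp$. This gives a bijection between the components $s$ and the characters $\wt\chi$.

Consequently the summand $(\wt s,\wt\chi)$ is mapped to a single summand $(s,\chi)$. The character $\chi$ is determined by $\wt s$, and $s$ is the only component over which there are $\Gamma^I$-invariants. This is a bijection between the two sets of summands. On each summand our map is the slant product with a line bundle on $Q\times\wt Q$.

Choose a complement $\Lambda$ to $L\cap\RR^J$ in $L\cap(\RR^I)^\perp$ and a complement $\wt\Lambda$ to $\wt L\cap\RR^I$ in $\wt L\cap(\RR^J)^\perp$. These are the period lattices of $Q$ and $\wt Q$. They are dual to each other, since $L$ and $\wt L$ are. By (\ref{action}), the line bundle has the factor of automorphy $e((\alpha,b))$ for $(a,b)\in\wt\Lambda\times\Lambda$, up to constants. In dual bases it is therefore an exterior product of line bundles of degree $\pm1$ on $S^1\times S^1$. Such a bundle has the class $1\pm v\times v$, where $v$ generates $K^1(S^1)$. The slant product with this class is an isomorphism $K_*(S^1)\to K^{-*}(S^1)$. The K\"unneth formula finishes the proof.
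\end{proof}

\section{Real K-theory for dual invertible polynomials}

Let $(\eps,p,\wt p)$ be a real form of a pair $(f,G)$, and let $(\wt f,\wt G)$ be the dual pair.

\begin{theorem}\label{main}
For all $q\in\ZZ$ there are isomorphisms
$$
KR_G^q(\CC^n,V_\eps)\cong KR^{q+\ell}_{\wt G,\eps}(\CC^n,\wt V),
$$
linear over $KO^*({\rm pt})$, where the involution is $\sigma$ on the left and $\tau$ on the right. In particular, if $\sigma$ is complex conjugation, then
$$
KR_G^q(\CC^n,\{f=-1\})\cong KO^{q+n}_{\wt G}(\CC^n,\{\wt f=-1\}).
$$
\end{theorem}

\begin{proof}
The map $\rho:N\to(0,\infty)^n$, $\rho_i=r_i+|y_i|$, is proper. The space $(0,\infty)^n$ with the involution $\wt p$ is isomorphic to $\RR^\ell\times\CC^{(n-\ell)/2}$ with complex conjugation. Let $u\in KR_c^\ell((0,\infty)^n)$ be its Thom class. Extending $[\cP]\cdot\rho^*u$ by zero, we get a class
$$
\kappa\in KR^\ell_{G\times\Gamma,c}(\cX\times\Theta).
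$$
The slant product with $\kappa$, followed by taking $\Gamma$-invariants, gives homomorphisms
\begin{equation}\label{transform}
KR_k^{\wt G,-\eps}(\Theta)\longrightarrow KR^{\ell-k}_{G,c}(\cX).
\end{equation}
By Lemmas~\ref{Alexander} and~\ref{cone} with $k=\ell-q$, it suffices to show that they are isomorphisms. They come from a map of $KO$-modules. By (K1), we may pass to complex K-theory and forget the involutions.

List the subsets of $I_0$ as $I_1,I_2,\ldots$ in an order of non-increasing cardinality, and put
$$
\Theta^{(h)}=\bigcup_{l\le h}\Theta_{I_l},\qquad \cX^{(h)}=\bigcup_{l\le h}\cX_{I_l}.
$$
The set $\Theta^{(h)}$ is closed in $\Theta$, and $\cX^{(h)}$ is open in $\cX$. The product $\cX_I\times\Theta_{I'}$ meets $N$ only if $I'\subset I$. Hence
$$
N\cap(\cX\times\Theta^{(h)})\subset\bigl(\cX^{(h)}\times\Theta^{(h)}\bigr)\setminus\bigl(\cX_{I_h}\times\Theta^{(h-1)}\bigr).
$$
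This is an open inclusion, so $[\cP]\cdot\rho^*u$ defines a class with compact support on the right hand side. The slant product with this class maps the homology sequence of the closed subset $\Theta^{(h-1)}\subset\Theta^{(h)}$ to the cohomology sequence of the open subset $\cX^{(h-1)}\subset\cX^{(h)}$. Omitting groups and degrees, we get a diagram
$$
\begin{array}{ccccccccc}
\cdots&\to&K_*(\Theta^{(h-1)})&\to&K_*(\Theta^{(h)})&\to&K_*(\Theta_{I_h})&\to&\cdots\\
&&\downarrow&&\downarrow&&\downarrow&&\\
\cdots&\to&K^*_c(\cX^{(h-1)})&\to&K^*_c(\cX^{(h)})&\to&K^*_c(\cX_{I_h})&\to&\cdots
\end{array}
$$
which commutes up to signs. The vertical maps are given by the restrictions of $[\cP]\cdot\rho^*u$.

On $\cX_I\times\Theta_I$, the map $\rho$ is the projection to the factor $(0,\infty)^I\times(0,\infty)^{I_0\setminus I}$ in (\ref{strata}). Therefore the third vertical map is, up to suspension isomorphisms, the map of Lemma~\ref{Fourier}. It is an isomorphism. Induction on $h$ and the five lemma show that the complexification of (\ref{transform}) is an isomorphism.
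\end{proof}

\begin{example}
Let $f_\eps=\sum\eps_ix_i^2$ with $s$ minus signs, let $G$ be trivial, and let $p={\rm id}$. The fibre $V_\eps$ retracts to the unit sphere of $\RR^s\oplus\sqrt{-1}\,\RR^{n-s}$. So the left hand side in Theorem~\ref{main} is $KO^{q+n-2s}({\rm pt})$. On the right hand side $\wt G=\{\pm1\}^n$, the space does not depend on $s$, and the shift by $2s$ is produced by the twisting. The complex K-groups do not depend on $s$.
\end{example}

\section{Calabi--Yau hypersurfaces}

Now assume that $f$ and $\wt f$ have isolated critical points at the origin and positive weights. Let $w_1,\ldots,w_n$ be the weights of $f$, normalized to be integers with greatest common divisor $1$, and let $d$ be its degree. Define $\wt w_i$ and $\wt d$ in the same way. Let $g_0=e(w/d)$ and $\wt g_0=e(\wt w/\wt d)$. Assume that
$$
\sum w_j=d,\qquad g_0\in G\subset{\rm SL}(n,\CC).
$$
Both $\sum w_j/d$ and $\sum\wt w_i/\wt d$ are equal to the sum of the entries of $E^{-1}$. Hence $\sum\wt w_i=\wt d$. By \cite[Lemma 1]{EG2}, the dual of $\langle g_0\rangle$ consists of the diagonal symmetries of $\wt f$ of determinant $1$, and the same holds with $f$ and $\wt f$ exchanged. Hence $\wt g_0\in\wt G\subset{\rm SL}(n,\CC)$.

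Let $\TT\subset(S^1)^n$ be generated by $G$ and the circle $\{(t^{w_1},\ldots,t^{w_n})\}$. This group multiplies $f_\eps$ by the character $\det$, whose kernel is $G$. Define $\wt\TT$ in the same way. The quotient stacks
$$
X_\eps=[(\{f_\eps=0\}\cap S^{2n-1})/\TT],\qquad \wt X=[(\{\wt f=0\}\cap S^{2n-1})/\wt\TT]
$$
are the mirror Calabi--Yau orbifolds of dimension $n-2$ considered in \cite{BH1,CR}. They carry the involutions $\sigma$ and $\tau$. Their $KR$-groups are, by definition, the equivariant $KR$-groups of the links. The twisted theory $KR^*_\eps(\wt X)$ is defined as in Section~\ref{KR}, with $\Gamma$ replaced by $\TT'=\{\gamma\in(S^1)^n:\gamma^2\in\wt\TT\}$. The twisting is the class modulo $2$ of the divisor $\sum_{\eps_i=-1}\{y_i=0\}$.

\begin{theorem}\label{CY}
If $\sum_{\eps_i=-1}\wt w_i$ is odd, then
$$
KR^q(X_\eps)\cong KR_\eps^{q+\ell-2}(\wt X)
$$
for all $q$. In particular, if $\sigma$ is complex conjugation, then $KR^q(X_\eps)\cong KO_\eps^{q+\dim\wt X}(\wt X)$.
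\end{theorem}

\begin{proof}
We use a K-theoretic form of the grade restriction windows of \cite{HHP}.

Let $\Omega=\{f_\eps\ne0\}\subset\CC^n$. The normal bundle of $\{f_\eps=0\}$ in $\CC^n\setminus0$ is the Real representation $\det$. By (K2),
\begin{equation}\label{first}
KR^q(X_\eps)\cong KR^q_\TT(\CC^n\setminus0,\Omega).
\end{equation}
The map $f_\eps:\Omega\to\CC^*$ is equivariantly homotopy equivalent to the projection $\TT\times_G\{f_\eps=1\}\to\TT/G$. Therefore the relative groups of this map are $KR_G^q(\CC^n,V_{-\eps})$.

Grade the representation ring $R$ of $\TT$ by the weights of the circle, and let $\xi_j$ be the characters of the coordinate lines. Then
$$
K_\TT^0(\CC^n\setminus0)=R\Big/\Bigl(\prod(1-\xi_j)\Bigr),\qquad K^0_\TT(\CC^*)=R\Big/\Bigl(1-\prod\xi_j\Bigr),
$$
and the odd groups vanish. In both relations the terms of lowest and of highest degree are units, of degrees $0$ and $d$. Hence the characters of degrees in $[0,d)$ form a basis of both quotients.

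This set of characters is preserved by $\psi\mapsto\overline{\psi\circ\sigma}$. So it defines a direct summand $M$ of the $KO$-module $KR_\TT({\rm pt})$. By (K1), the pull-back maps from $M$ to $KR_\TT(\CC^n\setminus0)$ and to $KR_\TT(\CC^*)$ are equivalences. They induce the same map $M\to KR_\TT(\Omega)$. Taking its homotopy fibre and using (\ref{first}), we get
\begin{equation}\label{left}
KR^q(X_\eps)\cong KR_G^q(\CC^n,V_{-\eps}).
\end{equation}

Now let $\wt\Omega=\{\wt f\ne0\}$. The normal bundle of $\{\wt f=0\}$ is a complex line on which $\tau$ acts trivially and $\gamma\in\TT'$ acts by $(\prod\gamma_i)^2$. It has the spin lift $\prod\gamma_i$. By (K2), $KR^{k-2}_\eps(\wt X)$ is the $\chi_{-\eps}$-part of $KR^k_{\TT'}(\CC^n\setminus0,\wt\Omega)$.

Grade the characters of $\TT'$ by the circle $\{(t^{\wt w_1},\ldots,t^{\wt w_n})\}\subset\TT'$. The two relations now have extreme degrees $0$ and $2\wt d$. We take the characters which are equal to $\chi_{-\eps}$ on $C$ and have degrees in $[-\wt d,\wt d)$. They form a basis of the $\chi_{-\eps}$-parts of both quotients. Evaluation at $t=-1$ shows that their degrees are congruent to
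$$
\sum_{\eps_i=1}\wt w_i\equiv\wt d-1\pmod 2.
$$
So the degree $-\wt d$ does not occur. Hence this set is preserved by $\psi\mapsto\overline{\psi\circ\tau}$, which changes the sign of the degree. The preceding argument applies and gives
\begin{equation}\label{right}
KR^{k-2}_\eps(\wt X)\cong KR^k_{\wt G,-\eps}(\CC^n,\wt V).
\end{equation}
The statement follows from (\ref{left}), from (\ref{right}) with $k=q+\ell$, and from Theorem~\ref{main} for the signs $-\eps$.
\end{proof}

\begin{example}
Let $f$ be the Fermat cubic in three variables and $G=\langle g_0\rangle$. Theorem~\ref{CY} identifies the $KR$-theory of a real elliptic curve with connected real locus with the $KO$-theory of a torus with the non-trivial twisting. This is one of the dualities of \cite{DMR}. For the Fermat quintic in five variables, let $G$ consist of all diagonal symmetries of determinant $1$. Then the $KO$-theory of the quintic threefold, twisted by the hyperplane class, is the $KR$-theory of the mirror quintic orbifold, shifted by $3$. For a transposition and for a double transposition of the coordinates, the shifts are $1$ and $-1$.
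\end{example}

\begin{remark}
The condition of Theorem~\ref{CY} holds for half of the vectors $\eps$. Since $X_\eps=X_{-\eps}$, it covers every $X_\eps$ if $\wt d$ is odd. It cannot be dropped. For $f_\eps=x_1^2+x_2^2$ and $G=\{\pm1\}$, the orbifold $X_\eps$ is a pair of conjugate points. Its $KR$-theory is $K^*({\rm pt})$, whereas $KO^*(\wt X)=KO^*({\rm pt})^2$. We do not treat the even twistings of $\wt X$, in particular the trivial one. Theorem~\ref{main} has no such restriction.
\end{remark}

\begin{remark}
Replacing $\eps$ by $-\eps$ in Theorem~\ref{main} replaces the fibre $\{f_\eps=-1\}$ by $\{f_\eps=1\}$, that is, it applies one half of the monodromy. On the dual side it changes the twisting by the square root of the determinant. Thus the duality between $\langle g_0\rangle$ and the symmetries of determinant $1$ has a square root, which is visible in Real K-theory.
\end{remark}

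\end{document}
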